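# Erdős-Pósa property of valid paths in directed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a digraph with sources $S$ and sinks $T$, and let $H\subseteq S\times T$ be a set of demands. A path is *valid* if its two ends form a demand. Marx and Wollan proved that valid paths in undirected graphs have the Erdős-Pósa property, with an exponential bound, provided that the demands contain no large induced matching.

We establish the directed counterpart, with a polynomial bound. If $H$ has no induced matching of size $r+1$, then $D$ has $k$ vertex-disjoint valid paths or a set of at most $(100k)^{6r+2}$ vertices meeting all valid paths. One of the two can be found in polynomial time. For fixed $r$, the method also makes both the bound and the running time polynomial in the undirected theorem.

## 1 Introduction

A family of subgraphs has the *Erdős-Pósa property* if the number of vertices needed to meet all its members is bounded in terms of the largest number of disjoint members. The name comes from the case of cycles [EP65]. For paths, the answer depends on which pairs of terminals may be joined. It is positive for paths between two sets [Men27], for paths with both ends in one set [Gal61], and for paths between different parts of a partition [Mad78].

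Marx and Wollan [MW15] found the common reason. Suppose that a graph $H$ on the terminals of an undirected graph $G$ lists the permitted pairs, and that $H$ has no induced matching of size $r+1$. They proved that $G$ then has $k$ disjoint permitted paths or a hitting set of size $2^{O(k+r)}$, and that one of these can be found in time $2^{2^{O(k+r)}}|V(G)|^{O(1)}$. Without a bound on induced matchings the property fails.

To our knowledge, it has remained open whether this theorem holds in digraphs, with any bound. Its proof uses undirected separations and well-linked sets, whereas a directed separation blocks only one direction. Particular patterns are covered by Menger's Theorem and by Kriesell's theorem on directed $A$-paths [Kri05]. Chekuri and Madan [CM17] studied directed multicuts under related restrictions on the demands, but they compare cuts with fractional flows rather than with disjoint paths.

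We answer the question in the setting of the work of Briański, Hatzel, Okrasa, and Pilipczuk [BHOP24] on tripods. In their terminology, a *migration digraph* is a digraph $D$ with a set $S$ of *sources* and a set $T$ of *sinks*, which may overlap. Given a set of *demands* $H\subseteq S\times T$, we use the following notions.

- A directed path from $s$ to $t$ is *valid* if $(s,t)\in H$.
- Demands $(s_1,t_1),\dots,(s_m,t_m)$ form an *induced matching* if $(s_i,t_j)\notin H$ whenever $i\ne j$.
- $\operatorname{im}(H)$ is the largest size of an induced matching.

**Theorem 1.1.** *Let $k,r$ be positive integers and let $D$ be a migration digraph with demands $H$ such that $\operatorname{im}(H)\le r$. Then $D$ contains*

- *$k$ vertex-disjoint valid paths, or*
- *a set of at most $(100k)^{6r+2}$ vertices that meets every valid path.*

*One of these can be found deterministically in time $|V(D)|^{O(1)}$, where the exponent is an absolute constant.*

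Deciding whether $k$ disjoint valid paths exist is NP-complete already for $k=2$ and $r=1$. Indeed, for the demands $(s_1,t_1),(s_1,t_2),(s_2,t_2)$ it is the directed two disjoint paths problem [FHW80].

The hypothesis of Theorem 1.1 is also necessary.

**Corollary 1.2.** *Let $\mathcal H$ be a class of bipartite graphs whose sides are marked as sources and sinks. Valid paths in digraphs with demands from $\mathcal H$ have the Erdős-Pósa property if and only if $\operatorname{im}$ is bounded on $\mathcal H$.*

Necessity follows from the standard grid example (see [MW15]). Take an induced matching of size $m\geq 2$ and a bidirected $m\times m$ grid. Put $s_i$ at the top of column $i$ and $t_i$ at the bottom of column $m+1-i$, and make all other terminals isolated. Any two valid paths intersect. However, a set of fewer than $m/2$ vertices misses some row and, for some $i$, both columns $i$ and $m+1-i$.

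The proof of Theorem 1.1 has the following steps.

- We prove a dichotomy (Lemma 3.2). Roughly, a linkable set of sinks can be enlarged so that it is linkable from *many different* sets of sources, unless a small separator meets many valid paths.
- If almost all relevant source-sink pairs are demands, one of these sets of sources is joined by demands to all the chosen sinks. Repeating this gives $k$ disjoint valid paths (Lemma 3.3).
- In a large fractional packing, either $k$ paths are disjoint or many pairs cross. Switching paths at crossings leads to the situation of the previous step (Theorem 3.1).
- If there is no large fractional packing, a rounding argument of Gupta [Gup03] gives the hitting set.

The first two steps resemble [BHOP24] in recording only which sets of terminals can be linked. A set of sinks linkable from several sets of sources then yields a packing, and the absence of such a set yields a separator. The disjoint-or-crossing alternative is also used there. For tripods there are two fixed sets of sources, and the separator comes from the Matroid Intersection Theorem. Here there are many sets of sources, and they depend on the chosen sinks, so we prove the required dichotomy directly. Finishing with a linkage inside a complete bipartite part of $H$ follows [MW15].

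The same tools improve the undirected theorem for arbitrary, not necessarily bipartite, demand graphs.

**Theorem 1.3.** *Let $k,r$ be positive integers, let $G$ be an undirected graph, and let $H$ be a graph on a subset of $V(G)$ with no induced matching of size $r+1$. Call a path valid if its ends are adjacent in $H$. In time $|V(G)|^{O(1)}$ one can find $k$ vertex-disjoint valid paths or a set of $(2kr)^{O(r)}$ vertices meeting all valid paths.*

There is also a version for edges.

**Corollary 1.4.** *In the setting of Theorem 1.1, suppose that no demand has the form $(v,v)$. Then $D$ contains $k$ edge-disjoint valid paths or a set of at most $(100k)^{6r+2}$ edges meeting every valid path.*

To derive it, pass to the line digraph and make $(e,f)$ a demand when $(\operatorname{tail}(e),\operatorname{head}(f))\in H$. This does not increase $\operatorname{im}$. Every valid path of $D$ gives a valid path of the line digraph. Conversely, every valid path of the line digraph is a trail in $D$ that contains a valid path.

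## 2 Preliminaries

Digraphs are finite, and paths in them are directed and may have length $0$. We write $s(P)$ and $t(P)$ for the first and last vertex of a path $P$. It is an *$A$-$B$-path* if $s(P)\in A$ and $t(P)\in B$. A *linkage* is a family of vertex-disjoint paths. For a source $s$, let $N(s)=\{t:(s,t)\in H\}$.

A set $Y$ is *linkable from* $A$ if there is a linkage of $|Y|$ paths from $A$ to $Y$. For fixed $A$, these sets are the independent sets of a matroid called a *gammoid* [Per68].

A *separation* is a pair $(U,W)$ with $U\cup W=V(D)$ and no edge from $U\setminus W$ to $W\setminus U$. Its *separator* is $U\cap W$, and its *order* is $|U\cap W|$. Every $U$-$W$-path meets the separator.

**Theorem 2.1** (Menger [Men27]). *If there is no linkage of $j+1$ paths from $A$ to $B$, then there is a separation $(U,W)$ of order at most $j$ with $A\subseteq U$ and $B\subseteq W$.*

The *load* of a probability distribution $\mu$ on paths is
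$$\operatorname{load}(\mu)=\max_{v\in V(D)}\ \Pr_{P\sim\mu}[v\in V(P)].$$
Conditioning on an event of probability at least $q$ multiplies the load by at most $1/q$. The notation $P,Q\sim\mu$ means that $P$ and $Q$ are drawn independently. In algorithms, a distribution is a list of paths with rational probabilities.

A set system *shatters* a set $Z$ if every subset of $Z$ is the intersection of $Z$ with a member of the system. Its *VC-dimension* is the largest size of a shattered set.

**Theorem 2.2** (Haussler [Hau95]). *Let $\mathcal F$ be a system of VC-dimension at most $r$ on a finite set with a probability measure $\pi$, and let $0<\eta\le1$. If $\pi(F\triangle F')>\eta$ for all distinct $F,F'\in\mathcal F$, then $|\mathcal F|\le e(r+1)(2e/\eta)^r$.*

The system $\{N(s):s\in S\}$ has VC-dimension at most $\operatorname{im}(H)$, because the sources that cut out the singletons of a shattered set give an induced matching.

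## 3 Packing valid paths

This section turns a distribution of small load into disjoint paths. Put
$$g(k,r)=(66k)^{3r+1}.$$

**Theorem 3.1.** *Let $k,r$ be positive integers and suppose that $\operatorname{im}(H)\le r$. Given a distribution on valid paths of load at most $1/g(k,r)$, one can find $k$ disjoint valid paths in polynomial time.*

Lemmas 3.2–3.4 make no assumption on $\operatorname{im}(H)$.

### 3.1 Sinks linkable from many sets of sources

Let $A\subseteq S$ and $Y\subseteq T$ have equal size, with $Y$ linkable from $A$. A pair $(s,t)\in(S\setminus A)\times(T\setminus Y)$ is *augmenting* if $Y\cup\{t\}$ is linkable from $A\cup\{s\}$. The second outcome below says that $Y$ can be enlarged to a set that is independent in many gammoids at once.

**Lemma 3.2.** *Let $A,Y$ be as above with $|A|=|Y|=j\ge1$, and let $\mu$ be a distribution on $(S\setminus A)$-$(T\setminus Y)$-paths. Then at least one of the following holds.*

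1. *The pair $(s(P),t(P))$ is augmenting for some $P$ in the support of $\mu$.*
2. *With probability at least $1/4$, a path $Q\sim\mu$ satisfies*
$$\Pr_{P\sim\mu}[(s(P),t(Q))\text{ is augmenting}]\ge \frac1{2j}.$$
3. *Some set of $j$ vertices meets $Q\sim\mu$ with probability greater than $1/4$.*

*Proof.* Assume that the first outcome fails. Fix a linkage $R_1,\dots,R_j$ from $A$ to $Y$. Let $\mathcal L$ be the set of separations $(U,W)$ of order at most $j$ with $A\subseteq U$ and $Y\subseteq W$. We begin by recalling the standard lattice structure of minimum cuts (see [PQ80]).

The separator of $\sigma=(U,W)\in\mathcal L$ meets every $R_i$, so it consists of exactly one vertex from each $R_i$. Let $x_i(\sigma)$ be the position of that vertex along $R_i$. The earlier vertices of $R_i$ lie in $U\setminus W$, and the later ones lie in $W\setminus U$.

Write $(U,W)\le(U',W')$ if $U\subseteq U'$ and $W\supseteq W'$, and set
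$$(U,W)\wedge(U',W')=(U\cap U',\,W\cup W'),\qquad (U,W)\vee(U',W')=(U\cup U',\,W\cap W').$$
For two members of $\mathcal L$, these are separations with $A$ on the first side and $Y$ on the second. Their orders sum to $2j$ and each is at least $j$, so both belong to $\mathcal L$. Each $x_i$ is monotone, and it takes meets to minima and joins to maxima.

By Theorem 2.1, if $(s,t)$ is not augmenting, then some $(U,W)\in\mathcal L$ has $s\in U$ and $t\in W$. This applies to $(s(P),t(P))$ for every $P$ in the support. Hence $\mathcal L$ has a least member $\alpha_P$ with $s(P)\in U$, and a greatest member $\beta_P$ with $t(P)\in W$. Moreover, for $P,Q$ in the support,
$$\text{if }(s(P),t(Q))\text{ is not augmenting, then }\alpha_P\le\beta_Q. \tag{$\star$}$$
In particular, $\alpha_Q\le\beta_Q$.

Define
$$\sigma^*=\bigvee_{\mathcal F}\ \bigwedge_{P\in\mathcal F}\alpha_P,$$
where $\mathcal F$ ranges over the subsets of the support with $\mu(\mathcal F)\ge 1/(2j)$. Then $\sigma^*\in\mathcal L$, and $x_i(\sigma^*)=\max_{\mathcal F}\min_{P\in\mathcal F}x_i(\alpha_P)$. Consequently, for each $i$,
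$$\Pr_{P\sim\mu}[x_i(\alpha_P)>x_i(\sigma^*)]<\frac1{2j}\le\Pr_{P\sim\mu}[x_i(\alpha_P)\ge x_i(\sigma^*)]. \tag{$\star\star$}$$

Call $Q$ *early* if $x_i(\beta_Q)<x_i(\sigma^*)$ for some $i$. Call it *late* if $x_i(\alpha_Q)>x_i(\sigma^*)$ for some $i$. By $(\star\star)$, late paths have total probability less than $1/2$.

**Claim 1.** *Every early path $Q$ satisfies the inequality in the second outcome.*

*Proof of the claim.* Choose $i$ with $x_i(\beta_Q)<x_i(\sigma^*)$. By $(\star\star)$, with probability at least $1/(2j)$ a path $P$ has $x_i(\alpha_P)\ge x_i(\sigma^*)$. For such a path $\alpha_P\not\le\beta_Q$, so $(s(P),t(Q))$ is augmenting by $(\star)$. ◁

**Claim 2.** *If $Q$ is neither early nor late, then it meets the separator of $\sigma^*$.*

*Proof of the claim.* Let $\sigma=(\sigma^*\vee\alpha_Q)\wedge\beta_Q$. For every $i$ we have $x_i(\alpha_Q)\le x_i(\sigma^*)\le x_i(\beta_Q)$, and hence $x_i(\sigma)=x_i(\sigma^*)$. So $\sigma$ and $\sigma^*$ have the same separator. Since $\alpha_Q\le\beta_Q$, we also have $\alpha_Q\le\sigma\le\beta_Q$. Thus $Q$ starts on the first side of $\sigma$ and ends on the second, so it meets the separator. ◁

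If early paths have probability at least $1/4$, Claim 1 gives the second outcome. Otherwise, the paths that are neither early nor late have probability greater than $1/4$, and Claim 2 gives the third. ∎

### 3.2 Almost complete demands

An augmentation may change which source is joined to which sink. We therefore keep every chosen source in demand with every chosen sink.

**Lemma 3.3.** *Let $\mu$ be a distribution on valid paths such that*
$$\operatorname{load}(\mu)\le\frac1{16k}\qquad\text{and}\qquad\Pr_{P,Q\sim\mu}[(s(P),t(Q))\notin H]\le\frac1{128k}.$$
*Then one can find $k$ disjoint valid paths in polynomial time.*

*Proof.* Call a source $s$ *typical* if $\Pr_{Q\sim\mu}[(s,t(Q))\notin H]\le1/(16k)$, and define typical sinks symmetrically. By Markov's inequality, both ends of $P\sim\mu$ are typical with probability at least $3/4$.

For $j=1,\dots,k$ we construct a set $A$ of $j$ typical sources and a set $Y$ of $j$ typical sinks such that $A\times Y\subseteq H$ and $Y$ is linkable from $A$. For $j=k$, any linkage witnessing this consists of $k$ valid paths. For $j=1$, take the ends of a path in the support whose ends are both typical.

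Suppose that $A,Y$ are given for some $j<k$. Call $P$ a *candidate* if

- both its ends are typical,
- $s(P)\notin A$ and $t(P)\notin Y$, and
- $\{s(P)\}\times Y\subseteq H$ and $A\times\{t(P)\}\subseteq H$.

The second condition fails with probability at most $2j/(16k)$, by the bound on the load. The third fails with probability at most $2j/(16k)$, since the members of $A$ and $Y$ are typical. So candidates have probability at least $1/2$. Let $\mu'$ be $\mu$ conditioned on being a candidate. Then
$$\operatorname{load}(\mu')\le\frac1{8k}\qquad\text{and}\qquad\Pr_{P,Q\sim\mu'}[(s(P),t(Q))\notin H]\le\frac1{32k}.$$

Apply Lemma 3.2 to $\mu'$. The bound on the load excludes the third outcome. In the second outcome, the pair $(s(P),t(Q))$ is augmenting with probability at least $1/(8j)>1/(32k)$, so some such pair is a demand. In the first outcome, we get an augmenting demand with $P=Q$.

In both cases there are candidates $P,Q$ for which $(s(P),t(Q))$ is an augmenting demand. The sets $A\cup\{s(P)\}$ and $Y\cup\{t(Q)\}$ have the required properties. To find $P$ and $Q$, test every pair of candidates by a maximum flow computation. ∎

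### 3.3 Constructing valid paths from crossings

We use the following algorithmic form of the Motzkin–Straus inequality [MS65].

**Lemma 3.4.** *Let $\mu$ be a distribution on paths. If $P,Q\sim\mu$ intersect with probability less than $1/k$, then one can find $k$ disjoint paths in the support of $\mu$ in polynomial time.*

*Proof.* Start with the whole support. In round $i$, select a remaining path for which the remaining paths that intersect it have the least total probability, say $c_i$. Remove all those paths, including the selected one. Continue until no path remains.

The selected paths are disjoint and $\sum_i c_i=1$. Each path removed in round $i$ intersects paths of total probability at least $c_i$. So if there are $m$ rounds, $P$ and $Q$ intersect with probability at least $\sum_i c_i^2\ge1/m$. Hence $m>k$. ∎

If $P$ and $Q$ intersect, then $P\cup Q$ contains a path from $s(P)$ to $t(Q)$. We use this to send sources with nearly equal neighbourhoods to sinks that almost all of them may serve.

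*Proof of Theorem 3.1.* Call two valid paths $P,Q$ *related* if $(s(P),t(Q))\in H$ or $(s(Q),t(P))\in H$. The ends of pairwise unrelated valid paths form an induced matching.

As long as some path in the support is unrelated to paths of total probability at least $1/(2k)$, select it and condition on being unrelated to it. This happens at most $r-1$ times. Otherwise, the first $r$ selected paths and one path in the resulting support would give an induced matching of size $r+1$. We end with a distribution $\mu$ whose load is at most
$$p=\frac{(2k)^{r-1}}{g(k,r)}$$
and for which $P,Q\sim\mu$ are unrelated with probability at most $1/(2k)$.

By Lemma 3.4, we may assume that $P,Q\sim\mu$ intersect with probability at least $1/k$. Then they both intersect and are related with probability at least $1/(2k)$. Call $Q$ a *partner* of $P$ if the two paths intersect and $(s(P),t(Q))\in H$. By symmetry, $Q$ is a partner of $P$ with probability at least $1/(4k)$.

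Put $\delta=1/(8k)$, and call $P$ *rich* if its partners have total probability at least $\delta$. Paths that are not rich contribute at most $\delta$ to the preceding bound of $2\delta$. So rich paths have total probability at least $\delta$.

Let $\pi$ be the distribution of $t(Q)$ for $Q\sim\mu$, and put
$$\eta=\frac1{2048k^2},\qquad M=3\,(22500k^2)^r.$$

**Claim.** *There is a set $\mathcal A$ of rich paths with $\mu(\mathcal A)\ge\delta/M$ such that $\pi\big(N(s(P))\triangle N(s(P'))\big)\le2\eta$ for all $P,P'\in\mathcal A$.*

*Proof of the claim.* Define the distance between sources $s,s'$ as $\pi(N(s)\triangle N(s'))$. Greedily choose a maximal set of sources at pairwise distance greater than $\eta$. By Theorem 2.2 and $r+1\le 2^r$, its size is at most
$$e(r+1)(4096ek^2)^r\le M.$$
Assign each rich path to a chosen source within distance $\eta$ of its first vertex. Let $\mathcal A$ be the class of largest probability. ◁

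Define a new distribution $\rho$ as follows. Draw $P$ from $\mu$ conditioned on $\mathcal A$. Then draw $Q$ from $\mu$ conditioned on being a partner of $P$. Output a fixed path $R\subseteq P\cup Q$ from $s(P)$ to $t(Q)$. This path is valid.

A given vertex lies on $P$ with probability at most $pM/\delta$, and on $Q$ with probability at most $p/\delta$. Therefore
$$\operatorname{load}(\rho)\le\frac{2pM}{\delta}=\frac{24\,(45000k^3)^r}{g(k,r)}\le\frac1{16k}.$$
The last inequality holds because $66^3>6\cdot45000$ and $66\cdot6>24\cdot16$.

Now draw $R,R'\sim\rho$, arising from pairs $(P,Q)$ and $(P',Q')$. If $(s(R),t(R'))\notin H$, then
$$t(Q')\in N(s(P'))\setminus N(s(P)).$$
For fixed $P,P'\in\mathcal A$, this set has $\pi$-measure at most $2\eta$. The path $Q'$ is drawn from $\mu$ conditioned on an event of probability at least $\delta$. Hence
$$\Pr_{R,R'\sim\rho}[(s(R),t(R'))\notin H]\le\frac{2\eta}\delta=\frac1{128k}.$$

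Lemma 3.3 applied to $\rho$ gives $k$ disjoint valid paths. All choices above take polynomial time, and the support of $\rho$ is at most quadratic in the size of the original support. ∎

## 4 Main proof

A *fractional packing* assigns non-negative weights to valid paths so that the total weight through each vertex is at most $1$. Let $\nu^*$ be the largest total weight of a fractional packing. By linear programming duality, there is a function $x\colon V(D)\to\mathbb R_{\ge0}$ of total weight $\nu^*$ that gives every valid path weight at least $1$.

This is a multicommodity flow problem. So in polynomial time one can compute $x$ and an optimal fractional packing supported on polynomially many paths. If a valid path exists, then $\nu^*\ge1$, and dividing the packing by $\nu^*$ gives a distribution of load at most $1/\nu^*$.

The next lemma is the vertex version of a result of Gupta [Gup03], which improved a cubic bound of Cheriyan, Karloff, and Rabani [CKR05]. We include Gupta's argument for completeness.

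**Lemma 4.1.** *For any demands $H$, one can find in polynomial time a set of at most $21(\nu^*)^2$ vertices that meets every valid path.*

*Proof.* We may assume that $\nu^*\ge1$. We delete vertices in rounds, as long as the current digraph has a valid path, say from $s$ to $t$.

Let $B$ be the set of vertices that are reachable from $s$ and can reach $t$ in the current digraph. For $v\in B$, let $d(v)$ be the least $x$-weight of an $s$-$v$-path in that digraph, counting both ends. Thus $d(t)\ge1$. For $\theta\in(1/3,2/3)$ let
$$C_\theta=\{v\in B: d(v)-x(v)<\theta\le d(v)\}.$$
By averaging, some $\theta$ has $|C_\theta|\le3x(B)$. We delete this set.

Consider a path in $B$ that starts at $s$ or at a vertex with $d<\theta$. Its first vertex with $d\ge\theta$, if there is one, lies in $C_\theta$. In particular, $C_\theta\neq\emptyset$. A path between two vertices of $B$ stays in $B$. So after the deletion, no vertex of $B$ with $d<\theta$ can reach one with $d\ge\theta$.

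Let $\Phi(v)$ be the weight of the vertices reachable from $v$ plus the weight of those that can reach $v$. It is at most $2\nu^*$ and never increases. We show that it drops by at least $1/3$ for each $v\in B\setminus C_\theta$.

- If $d(v)<\theta$, take a $v$-$t$-path. The vertices after its last vertex with $d<\theta$ have weight at least $1-\theta$. After the deletion, none of them is reachable from $v$.
- If $d(v)\ge\theta$, take an $s$-$v$-path. Its vertices up to and including the first one with $d\ge\theta$ have weight at least $\theta$. After the deletion, none of them can reach $v$.

Thus each vertex belongs to $B$ in at most $6\nu^*+1$ rounds. The total number of deleted vertices is at most $3\nu^*(6\nu^*+1)\le21(\nu^*)^2$. ∎

*Proof of Theorem 1.1.* We may assume that $k,r\le|V(D)|$. Compute $\nu^*$. If $\nu^*\ge g(k,r)$, then Theorem 3.1 gives $k$ disjoint valid paths. Otherwise, Lemma 4.1 gives a hitting set of size at most
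$$21\,(66k)^{6r+2}\le(100k)^{6r+2},$$
where we use $(100/66)^8>21$. ∎

If $\nu$ is the maximum number of disjoint valid paths, then $\nu^*\ge\nu$. So the proof finds at least $\lfloor\nu^{1/(3r+1)}/66\rfloor$ such paths in polynomial time. For comparison, the polynomial-time guarantee in [MW15], for undirected graphs and fixed $r$, is $\Omega(\log\log\nu)$.

Theorem 1.3 needs one more step, since a non-bipartite graph without large induced matchings may have large VC-dimension. We combine the induction of Wagon [Wag80] with dependent random choice (see [FS11]). A vertex counts as non-adjacent to itself.

**Lemma 4.2.** *Let $H$ be a graph with no induced matching of size $r+1$, where $r\geq1$, and let $\pi$ be a probability distribution on $V(H)$. Let $0<\varepsilon<1$ and $\gamma=\varepsilon^3/(16r)$. In polynomial time one can find a set $U$ with $\pi(U)\ge\gamma^r$ such that*

- *$U$ is independent, or*
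- *two independent samples from $\pi$ conditioned on $U$ are non-adjacent with probability at most $2\varepsilon$.*

*Proof.* Start with $V(H)$. As long as the current set contains an edge whose ends have common non-neighbours of relative probability at least $\gamma$ in that set, pass to these non-neighbours. The edges used form an induced matching. If we make $r$ steps, the resulting set is independent and we are done.

Otherwise, we stop at a set of probability at least $\gamma^{r-1}$. Restrict $H$ to this set and condition $\pi$ on it. Let $Z(w)$ be the set of non-neighbours of $w$, and let $B=\{w:\pi(Z(w))\ge\varepsilon\}$. If $\pi(B)\le\varepsilon$, the second outcome holds. So assume that $\pi(B)>\varepsilon$.

For independent $u,v,w\sim\pi$, the probability that $uv$ is an edge inside $Z(w)$ is at most $\gamma$. Hence for some fixed $w\in B$ it is at most $\gamma/\varepsilon$. Condition on this set $Z(w)$. Two samples are now adjacent with probability at most $\gamma/\varepsilon^3=1/(16r)$.

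By Markov's inequality, the vertices whose neighbourhood has probability at most $1/(8r)$ form a set $Z'\subseteq Z(w)$ of probability at least $1/2$. Take a maximal induced matching of $H[Z']$, and remove from $Z'$ all neighbours of its at most $2r$ vertices. This also removes the matched vertices. The remainder is independent and has probability at least $1/4$. Under the original distribution, its probability is at least $\gamma^{r-1}\varepsilon/4\ge\gamma^r$. ∎

*Proof of Theorem 1.3.* Replace each edge of $G$ by two opposite edges. Set $S=T=V(H)$, and take both orientations of each edge of $H$ as demands. Put $\varepsilon=1/(1024k^3)$ and $\gamma=\varepsilon^3/(16r)$. If $\nu^*<\gamma^{-2r}g(k,r)$, then Lemma 4.1 gives a hitting set of size $(2kr)^{O(r)}$.

Otherwise, take a distribution on valid paths of load at most $1/\nu^*$. Apply Lemma 4.2 to the distribution of first vertices, and condition on starting in the resulting set. If that set is independent, reverse all paths and do the same once more. We obtain a distribution $\mu$ of load at most $1/g(k,r)$ that falls into one of two cases.

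In the first case, the first vertices of the paths in its support form an independent set $S_0$, and their last vertices form an independent set $T_0$. These sets are disjoint, since each vertex of $S_0$ has a neighbour in $T_0$. An induced matching among the demands in $S_0\times T_0$ is therefore an induced matching of $H$. So Theorem 3.1 applies to these demands.

In the second case, $s(P)$ and $s(Q)$ are non-adjacent with probability at most $2\varepsilon$ for $P,Q\sim\mu$. By Lemma 3.4, we may assume that $P$ and $Q$ intersect with probability at least $1/k$. Condition the pair $(P,Q)$ on intersecting and having adjacent first vertices. This event has probability at least $1/(2k)$.

As $G$ is undirected, $P\cup Q$ contains a path from $s(P)$ to $s(Q)$, and this path is valid. Let $\rho$ be its distribution. Both marginals of the conditioned pair are bounded pointwise by $2k\mu$. Therefore
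$$\operatorname{load}(\rho)\le\frac{4k}{g(k,r)}\le\frac1{16k},$$
and for $R,R'\sim\rho$, the vertices $s(R)$ and $t(R')$ are non-adjacent with probability at most $(2k)^2\cdot2\varepsilon=1/(128k)$. Lemma 3.3 completes the proof. ∎

## 5 Possible extensions

Corollary 1.2 determines which classes of demands have the Erdős-Pósa property, but we have not determined the best bound. We expect that the degree of the polynomial need not depend on $r$.

**Conjecture 5.1.** *There is a constant $c$ such that a hitting set of size $(kr)^c$ suffices in the existence statement of Theorem 1.1.*

For $r=1$, the final induction of [BHOP24] can be adapted to give an almost linear bound. For these demands, a ratio between cuts and *fractional* packings that is logarithmic in the number of terminals was proved in [CKKV15].

**Proposition 5.2.** *If $\operatorname{im}(H)=1$ and the maximum number of disjoint valid paths is $\nu\ge1$, then some set of at most $2\nu(1+\log_2\nu)$ vertices meets all valid paths.*

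*Proof.* The neighbourhoods of the sources are nested, say $N(s_1)\supseteq\dots\supseteq N(s_n)$. Every path from $\{s_1,\dots,s_i\}$ to $N(s_i)$ is valid. So by Theorem 2.1, some set $X_i$ of at most $\nu$ vertices meets all such paths.

In $D-X_i$, call a valid path *$i$-left* if it starts in $\{s_1,\dots,s_i\}$, and *$i$-right* otherwise. Let $a_i$ and $b_i$ be the packing numbers of these two families. Every $i$-right path ends in $N(s_i)$, so it is disjoint from every $i$-left path. Hence $a_i+b_i\le\nu$.

Since $a_1=0$, there is a largest $i$ with $a_i\le\nu/2$. If $i=n$, every valid path avoiding $X_n$ is $n$-left. Otherwise $b_{i+1}\le\nu/2$, and every valid path avoiding $X_i\cup X_{i+1}$ is $i$-left or $(i+1)$-right. By induction on $\nu$, each of these families can be met by $\nu\log_2\nu$ vertices. ∎

Conjecture 5.1 would need more than Lemma 3.3, which produces sets $A,Y$ of size $k$ with $A\times Y\subseteq H$. To see this, fix $a\geq4$, take $n$ sources and $n$ sinks, and omit each demand independently with probability $n^{-3/a}$. By the union bound, with high probability the omitted pairs contain no $K_{a,a}$, while $H$ contains no $K_{k,k}$ for $k=\lceil3n^{3/a}\ln n\rceil$. The first property gives $\operatorname{im}(H)<2a$. So even when almost all pairs are demands, $k^{\Omega(r)}$ terminals may be needed before such sets $A,Y$ exist.
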